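# Extremal contractions of Gorenstein threefolds in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an excellent, locally factorial, Gorenstein threefold with isolated singularities. We classify the $K_X$-negative extremal contractions of $X$ onto a threefold or a surface, with no restriction on the characteristic or the residue fields. Small contractions never occur. If the residue field is perfect or of characteristic $\neq2$, the list of Mori and Cutkosky holds unchanged. In general there are exactly two further types. Both contract a quartic surface in $\mathbb P^6$ to a point which is not Cohen–Macaulay.

**Contents**

- §0. Introduction
- §1. Vanishing along a one-dimensional fiber
- §2. The classification in the case $\dim F=1$
- §3. Gorenstein del Pezzo surfaces of index at least 2
- §4. The classification in the case $\dim F=2$
- §5. Examples

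## §0. Introduction

The explicit birational geometry of threefolds rests on Mori's list of the extremal contractions of smooth complex threefolds [Mo1]. Cutkosky [C] extended the list to complex threefolds with factorial terminal singularities, which are Gorenstein and isolated. For such a threefold there is no flip, a divisor contracted to a point is a plane or a quadric, and a contraction to a surface is a conic bundle over a smooth base. The results on one-dimensional fibers were carried over to complex manifolds of any dimension by Ando [Ao].

Kollár [K] proved Mori's theorem for smooth threefolds over an algebraically closed field of any characteristic. It is natural to ask whether Cutkosky's theorem also survives in characteristic $p$, and what happens to both theorems in mixed characteristic and over imperfect fields. Imperfect fields are hard to avoid, since they appear whenever a contraction in higher dimension is localized at the generic point of its center. As far as we know, these questions have remained open. The complex proofs use Kawamata–Viehweg vanishing and the classification of terminal singularities, neither of which is available in this generality.

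This paper answers them. The problem is local on the target, so we work in the following setting.

**Notation 0.1.** Let $(A,\mathfrak m,k)$ be an excellent normal local domain with a dualizing complex, and put $Y=\operatorname{Spec}A$. Let $f:X\to Y$ be a projective morphism from a normal integral Gorenstein scheme of dimension $n$, such that $H^0(\mathcal O_X)=A$ and $L:=\omega_X^{-1}$ is ample. Let $F$ be the scheme-theoretic closed fiber, and assume $\dim F>0$.

**Definition 0.2.** We call $f$ *extremal* if any two curves in $F$ are numerically proportional on $X$. Then every line bundle on $X$ is ample, anti-ample, or numerically trivial on $F$.

Two surfaces will be added to the classical list.

**Definition 0.3.** Let $k$ be a field of characteristic 2.

(1) For a field extension $K/k$ of degree 8 with $K^2\subset k$, put
$$V(K/k):=\operatorname{Proj}k[dK],$$
where $k[dK]\subset\operatorname{Sym}_K\Omega_{K/k}$ is the $k$-subalgebra generated by the exact forms.

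(2) For $\alpha,\beta\in k$ such that $K=k(\sqrt\alpha,\sqrt\beta)$ has degree 4, put
$$W(\alpha,\beta):=\operatorname{Proj}\bigl(k[x,y,z]+\ell\cdot K[x,y,z]\bigr),\qquad \ell=x+\sqrt\alpha\,y+\sqrt\beta\,z .$$

Both are quartic surfaces in $\mathbb P^6_k$. The first is regular and the second is not normal.

Our results are divided according to $\dim F$. The first holds in every dimension.

**Theorem 0.4** (The case $\dim F=1$). *Assume that $\dim F=1$ and that $X$ is regular at the generic points of $F$.*

*(1) If $f$ is birational, then $A$ is regular, and $f$ is the blow-up of an ideal $(a,b)$ generated by a regular sequence with $a\notin\mathfrak m^2$. In particular $f$ is not small.*

*(2) If $f$ is extremal and not birational, and $X$ is locally factorial, then $A$ is regular and $X$ is a flat family of conics in $\mathbb P^2_A$.*

**Theorem 0.5** (The case $\dim F=2$). *Let $X$ be a locally factorial threefold with isolated singularities. Assume that $f$ is extremal, $\dim Y\ge2$ and $\dim F=2$. Then $f$ is the blow-up of $\mathfrak m$, and $F$ is a prime divisor $E$. With $H:=\mathcal O_E(-E)$ we have*
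$$\operatorname{gr}_{\mathfrak m}A\simeq\bigoplus_{j\ge0}H^0(E,H^j),$$
*and $(E,H)$ is one of the following.*

| Type | $(E,H)$ | $A$ |
|---|---|---|
| (a) | $(\mathbb P^2_k,\mathcal O(1))$ | regular |
| (b) | $(\mathbb P^2_k,\mathcal O(2))$ | multiplicity 4, embedding dimension 6 |
| (c) | (an integral quadric in $\mathbb P^3_k$, $\mathcal O(1)$) | hypersurface double point |
| (d) | $(V(K/k),\mathcal O(1))$ | multiplicity 4, embedding dimension 7 |
| (e) | $(W(\alpha,\beta),\mathcal O(1))$ | multiplicity 4, embedding dimension 7 |

*In (a), (b), (c) the ring $A$ is Cohen–Macaulay. In (d), (e) we have $H^2_{\mathfrak m}(A)\simeq k$. If $X$ is regular, then $E$ is normal. Every surface of Definition 0.3 occurs, and every $V(K/k)$ occurs with $X$ regular.*

**Corollary 0.6.** *Let $X$ be a locally factorial Gorenstein threefold with isolated singularities, of finite type over a perfect field or over $\mathbb Z$. Then, near each closed point of the target, a $K_X$-negative extremal contraction of $X$ onto a threefold or a surface is an isomorphism or one of the following:*

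- *the blow-up of an integral complete intersection curve in a regular threefold;*
- *a contraction of type (a), (b) or (c);*
- *a conic bundle over a regular surface.*

**Remark 0.7.** We do not assume that $X$ is terminal or $F$-regular. On the other hand, "Gorenstein" includes "Cohen–Macaulay", which terminal threefolds in characteristic 2 need not be (Totaro [To]). The contraction is always taken as given.

**Remark 0.8.** Tanaka [T2] has studied del Pezzo surfaces of index 2 over imperfect fields. His Example 5.4 is a regular one with $-K\sim2H$, $K^2=16$ and $h^1(-H)=1$, so neither the existence of such a surface nor these invariants are new. Proposition 3.5 identifies all such surfaces with the $V(K/k)$.

**Question 0.9.** What is the list if $X$ is factorial and terminal, but not Cohen–Macaulay?

We outline the contents.

In §1 we deduce the only vanishing we need from the theorems of André and Bhatt. It concerns cohomology in top degree, so finitely many bad points of $F$ do not affect it.

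In §2 we prove Theorem 0.4. The bound on the degree of $F$ by Euler characteristics goes back to Mori [Mo1], [Mo2]. The regularity of $A$ in the birational case comes from a linkage argument, which replaces the classification of terminal singularities.

In §3 we classify the possible exceptional divisors without any vanishing theorem. Non-normal surfaces are treated through their conductor, as in Reid [R] and Fanelli–Schröer [FS]. A normal surface which is not geometrically normal is reduced to the non-normal case by inseparable base change.

In §4 we prove Theorem 0.5, except for the existence statements, which are proved in §5.

**Notation 0.10.** For a line bundle $H$ on a projective scheme $S$, put $R(S,H)=\bigoplus_{j\geq0}H^0(S,H^j)$.

## §1. Vanishing along a one-dimensional fiber

**Assumption 1.0.** In §1 and §2, $\dim F=1$ and $X$ is regular at the generic points of $F$.

Then $H^1(X,-)$ is right exact on coherent sheaves. It vanishes on a sheaf whose support meets $F$ in a finite set, since such a support is finite over $Y$. Hence:

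(1.0.1) A map of coherent sheaves which is surjective at the generic points of $F$ is surjective on $H^1$.

We quote three results. In the last two, $X'$ is an integral scheme, proper and surjective over $Y$, and $M$ is a line bundle on $X'$ which is semiample and big over $Y$.

- (André [An]; Hochster in equal characteristic.) A regular ring is a direct summand of every finite extension ring.
- (Bhatt [B]; see [BMP, Corollary 3.7].) If $\operatorname{char}k>0$ and $X'^+$ is the absolute integral closure of $X'$, then $H^i\bigl(R\Gamma_{\mathfrak m}R\Gamma(X'^+,M^{-1})\bigr)=0$ for $i<\dim X'$.
- (Murayama [Mu, Theorem A].) If $\operatorname{char}k=0$ and $X'$ is regular, then $H^i(X',\omega_{X'}\otimes M)=0$ for $i>0$.

**Proposition 1.1.** *We have $H^1(\mathcal O_X)=0$. If $f$ is birational, then also $H^1(\omega_X)=0$.*

*Proof.* Let $M=L$, or let $M=\mathcal O_X$ in the birational case. Then $M$ is semiample and big over $Y$, and we must show that $H^1(\omega_X\otimes M)=0$.

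Suppose $\operatorname{char}k>0$. Let $g:X'\to X$ be finite and surjective, with $X'$ normal and integral. The trace $g_*\omega_{X'}\to\omega_X$ is surjective on the regular locus of $X$, by the direct summand theorem. By (1.0.1), the composite
$$H^1(\omega_{X'}\otimes g^*M)\to H^{1-n}(\omega^\bullet_{X'}\otimes g^*M)\to H^1(\omega_X\otimes M)$$
is surjective. So the second arrow is surjective, and its Matlis dual
$$H^{n-1}_F(X,M^{-1})\to H^{n-1}_{g^{-1}F}(X',g^*M^{-1})$$
is injective. The direct limit of the targets over all $X'$ is zero by Bhatt's theorem. Thus the source vanishes, and so does $H^1(\omega_X\otimes M)$.

Suppose $\operatorname{char}k=0$. Take a resolution $g:X'\to X$ which is an isomorphism over the regular locus. Murayama's theorem and the Leray spectral sequence give $H^1(g_*\omega_{X'}\otimes M)=0$. Now apply (1.0.1) to the trace. ∎

Since $H^1(\mathcal O_X)=0$, Lipman's theorem [L, Theorem 12.1] applies:

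(1.1.1) A line bundle which is nef on $F$ is globally generated. One which is numerically trivial on $F$ is trivial.

**Lemma 1.2.** *Put $d=\deg_k(L|_F)$. Then $\chi(\mathcal O_F)=1$, the line bundle $L$ is very ample, and the $A$-module $H^0(L^j)$ is minimally generated by $jd+1$ elements for every $j\geq0$.*

*Proof.* Let $\mathcal G$ be a globally generated coherent sheaf. Then $\mathcal G\otimes L^j$ is globally generated, so it has no $H^1$. Choose a surjection $\mathcal O_X^N\to\mathcal G$ which is surjective on sections. Its kernel $\mathcal K$ has $H^1(\mathcal K)=0$. Since $\mathcal K\otimes L^j$ is a quotient of a sum of copies of $\mathcal K$, it has no $H^1$ either. Therefore

(1.2.1) $H^0(\mathcal G)\otimes H^0(L^j)\to H^0(\mathcal G\otimes L^j)$ is surjective.

For $\mathcal G=L$, this shows that $L$ is very ample. For $\mathcal G=\mathfrak m\mathcal O_X$, it gives $H^0(L^j)\otimes k\simeq H^0(F,L^j)$. Finally $H^1(F,L^j)=0$, so the case $j=0$ gives $\chi(\mathcal O_F)=1$, and Riemann–Roch gives the rest. ∎

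## §2. The classification in the case $\dim F=1$

**2.1. Proof of Theorem 0.4 (1).** By Proposition 1.1 we have $H^1(\omega_X|_F)=0$, so $0\le\chi(\omega_X|_F)=1-d$. Hence $d=1$, and Lemma 1.2 gives

(2.1.1) $X\subset\mathbb P^1_A$, $\quad F=\mathbb P^1_k$, $\quad L|_F=\mathcal O(1)$.

Let $\eta$ be the generic point of $F$. The ring $\mathcal O_{X,\eta}$ is regular of dimension $n-1$, and $\mathfrak m$ generates its maximal ideal. Choose a regular system of parameters $u_1,\dots,u_{n-1}\in\mathfrak m$ for it.

We modify the $u_i$ successively by elements of $\mathfrak m^2$, so that $u_i$ vanishes on no component of $\{u_1=\dots=u_{i-1}=0\}\subset X$. This is possible by prime avoidance, because these components have codimension $i-1<n-1$ and so do not lie in $F$. Then
$$Z:=\{u_1=\dots=u_{n-1}=0\}\subset X$$
is Gorenstein of pure dimension 1. It coincides with $F$ at $\eta$, and $\omega_Z\simeq\omega_X|_Z$. The Koszul resolution of $\mathcal O_Z$ and the equality $R\Gamma(\mathcal O_X)=A$ give

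(2.1.2) $H^0(\mathcal O_Z)=A_1:=A/(u_1,\dots,u_{n-1})$.

Let $I=\mathfrak m\mathcal O_Z$ be the ideal of $F$ in $Z$. Let $J=\operatorname{Ann}I$, and let $C\subset Z$ be the residual curve, defined by $J$. The schemes $Z$ and $F$ have no embedded points, and neither has $C$, since $\mathcal O_C$ embeds in a sum of copies of $\mathcal O_Z$. Checking at generic points, we find $I\cap J=0$ and $\operatorname{Ann}J=I$. By duality,

(2.1.3) $J\simeq\omega_F\otimes\omega_Z^{-1}\simeq\mathcal O_F(-1),\qquad I\simeq\omega_C\otimes\omega_Z^{-1}$.

The map $J\to\mathcal O_F$ is injective, so $C\cap F$ is a single point. Hence $C$ is finite over $Y$. Since $J$ has no cohomology, (2.1.2) shows that $C=\operatorname{Spec}A_1$.

Thus $A_1$ is a one-dimensional Cohen–Macaulay local ring. Its maximal ideal $\mathfrak n=(I+J)/J\simeq I$ is a canonical module by (2.1.3). In particular $(\mathfrak n:\mathfrak n)=A_1$ in the total ring of fractions. But $(A_1:\mathfrak n)/A_1\simeq\operatorname{Ext}^1(k,A_1)\neq0$. So some $h\in(A_1:\mathfrak n)$ satisfies $h\mathfrak n\not\subset\mathfrak n$, that is, $h\mathfrak n=A_1$. Hence $\mathfrak n$ is principal. It follows that $\mathfrak m$ is generated by $n=\dim A$ elements, so $A$ is regular.

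Now $H^0(L)$ is torsion-free of rank one and minimally generated by two elements. Since $A$ is factorial, it is isomorphic to an ideal $(a,b)$ with $a,b\in\mathfrak m$ coprime. By (2.1.1), $X$ is the closure of the point $(a:b)$ of the generic fiber. This closure is the blow-up
$$\{at=bs\}\subset\mathbb P^1_A .$$
As $X$ is regular at $\eta$, one of $a,b$ is not in $\mathfrak m^2$. ∎

**Remark 2.2.** If $X$ is a locally factorial threefold with isolated singularities, the center $\{a=b=0\}$ is integral. Indeed, let $C_1,\dots,C_r$ be its components. Over the generic point of $C_i$ the scheme $X$ is regular, so $a,b$ are regular parameters there, and the center is reduced. Each $\mathbb P^1\times C_i$ is a Cartier divisor of degree $-1$ on its own fibers, hence on $F$. Their sum also has degree $-1$ on $F$. So $r=1$.

**2.3. Proof of Theorem 0.4 (2).** Here $\dim A=n-1$. We first show that $A$ is factorial.

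Let $N$ be a line bundle on the regular locus $Y_0$ of $Y$. As $X$ is locally factorial, $f^*N$ extends to a line bundle on $X$. This extension is trivial on the generic fiber, which is a curve, so it is neither ample nor anti-ample. By Definition 0.2 and (1.1.1) it is trivial. Pushing forward gives $N\simeq\mathcal O_{Y_0}$, as required.

Since $R\Gamma(\mathcal O_X)=A$, duality identifies $H^1(\omega_X)$ with the canonical module of $A$, which is therefore free of rank one. By right exactness, $h^1(\omega_X|_F)=1$. Hence $1-d=\chi(\omega_X|_F)\ge-1$, so $d\le2$.

The generic fiber has $\chi(\mathcal O)=1$, so $L$ has degree 2 on it, and $H^0(L^j)$ has rank $2j+1$. Lemma 1.2 now shows that $d=2$ and that every $H^0(L^j)$ is free. Thus $f$ is flat, and $L$ embeds $X$ in $\mathbb P^2_A$ with the Hilbert polynomial of a conic. Finally, $A$ is regular, because it has a flat local homomorphism to the regular local ring at a generic point of $F$. ∎

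## §3. Gorenstein del Pezzo surfaces of index at least 2

**Assumption 3.0.** In this section $S$ is an integral projective Gorenstein surface over an arbitrary field $k=H^0(\mathcal O_S)$, and
$$\omega_S^{-1}\simeq L\otimes H$$
for ample line bundles $L$ and $H$.

We shall establish the following properties along with the classification.

- (P1) $H^i(S,H^j)=0$ for $i>0$ and $j\geq0$.
- (P2) $R(S,H)$ is generated in degree 1.
- (P3) $H^1(S,H^j)=0$ for $j\le-2$.

They clearly hold for types (a), (b), (c), where also $H^1(S,H^{-1})=0$.

**Lemma 3.1.** *Let $Z$ be a normal projective surface over an algebraically closed field. Suppose that $K_Z+C+L+H\sim0$, with $C$ an effective Weil divisor and $L,H$ ample Cartier divisors.*

*(1) If $C=0$, then either $Z=\mathbb P^2$, or $Z$ is a quadric with $L=H=\mathcal O(1)$.*

*(2) If $C\ne0$, then $Z=\mathbb P^2$, $C$ is a line, and $L=H=\mathcal O(1)$.*

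*Proof.* Let $\mu:Z'\to Z$ be the minimal resolution and put $M=\mu^*(L+H)$. Then $K_{Z'}+C'+M\equiv0$ for an effective $\mathbb Q$-divisor $C'$ with $\mu_*C'=C$.

Put $t=3/4$ in case (1) and $t=1$ in case (2). Then $(K_{Z'}+tM)\cdot M<0$. By the cone theorem there is an extremal curve $l$ with $(K_{Z'}+tM)\cdot l<0$, which is a $(-1)$-curve, a fiber of a $\mathbb P^1$-bundle, or a line in $\mathbb P^2$. It is not $\mu$-exceptional, so $M\cdot l\geq2$ and $-K_{Z'}\cdot l>2t$. In case (2) this forces $Z'=\mathbb P^2$, and the assertion follows.

In case (1) it remains to treat a $\mathbb P^1$-bundle with fiber $l$. We have $0\le C'\cdot l=2-M\cdot l\le0$. Every exceptional curve meets $l$, so $C'=0$. Then $-K_{Z'}\equiv M$ is nef and big, so $Z'$ is a Hirzebruch surface $\Sigma_m$. On the minimal section $M$ has degree $2-m$, and this degree is $0$ or at least $2$. Hence $m\in\{0,2\}$, and $Z$ is a quadric on whose rulings $L$ and $H$ have degree 1. ∎

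We recall a theorem of Tanaka [T1, Theorem 4.2].

**Theorem 3.2.** *Let $T$ be a normal projective variety over $K=H^0(\mathcal O_T)$, and let $\pi:Z\to T$ be the normalization of $(T\otimes\overline K)_{\rm red}$. Then $K_Z+C_0\sim\pi^*K_T$ for an effective Weil divisor $C_0$, which can be taken nonzero if $T$ is not geometrically normal.*

**Lemma 3.3.** *Assume that $S$ is not normal. Let $\nu:T\to S$ be the normalization and $\mathfrak c$ the conductor ideal. Let $\Gamma\subset T$ and $\Delta\subset S$ be the subschemes defined by $\mathfrak c$, and put $K=H^0(\mathcal O_T)$.*

*(1) $T=\mathbb P^2_K$, $\Gamma$ is a line, and $\nu^*L=\nu^*H=\mathcal O(1)$.*

*(2) $\Delta$ is an integral regular curve, and $\Gamma\to\Delta$ has degree 2.*

*(3) Put $e:=\deg_K\nu^*\omega_\Delta\in\mathbb Z$. Then $\mathfrak c/\mathfrak c^2=\nu_*\mathcal O_\Gamma(-1)$ is locally free of rank 2 on $\Delta$, and $\deg_K\nu^*\det(\mathfrak c/\mathfrak c^2)=e$.*

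*Proof.* Since $S$ is Gorenstein, $\Gamma$ is a nonzero divisor with $K_T+\Gamma\sim\nu^*K_S$. Apply Theorem 3.2 to $T$. By Lemma 3.1, $C_0+\pi^*\Gamma$ is a line, so $C_0=0$. Hence $T$ is a form of $\mathbb P^2$ carrying a line bundle of degree 1, which gives (1).

The sheaves $\mathfrak c$ and $\nu_*\mathcal O_T$ are maximal Cohen–Macaulay and dual to each other. Dualizing $0\to\mathfrak c\to\mathcal O_S\to\mathcal O_\Delta\to0$, we get

(3.3.1) $\nu_*\mathcal O_\Gamma/\mathcal O_\Delta\simeq\nu_*\mathcal O_T/\mathcal O_S\simeq\omega_\Delta\otimes\omega_S^{-1}$.

The curve $\Delta$ is integral, because $\mathcal O_\Delta\subset\nu_*\mathcal O_\Gamma$. The sheaf (3.3.1) is torsion-free of rank one on $\Delta$. So $\Gamma\to\Delta$ has degree 2, and $\Delta$ equals its normalization. This gives (2).

Finally, $\nu_*\mathcal O_\Gamma(-1)=H^{-1}\otimes\nu_*\mathcal O_\Gamma$ has determinant $H^{-2}\otimes\omega_\Delta\otimes\omega_S^{-1}$ by (3.3.1). Its degree on $\Gamma$ is $-2+e+2$. ∎

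**Proposition 3.4.** *In Lemma 3.3, assume $e<0$. Then (P1)–(P3) hold, and one of the following occurs.*

*(i) $(S,H)$ is a quadric.*

*(ii) $\operatorname{char}k=2$ and $(S,H)\simeq(W(\alpha,\beta),\mathcal O(1))$, with $K=k(\sqrt\alpha,\sqrt\beta)$. Here $(H\cdot H)=4$, $h^0(H)=7$ and $h^1(H^{-1})=1$.*

*Proof.* For a line bundle $M$ on $S$ with $\nu^*M=\mathcal O(j)$, we have the exact sequence

(3.4.1) $0\to\nu_*\mathcal O_{\mathbb P^2_K}(j-1)\to M\to M|_\Delta\to0$.

So $H^0(M)\to H^0(M|_\Delta)$ is surjective, and in particular $H^0(\mathcal O_\Delta)=k$. Since $e<0$, the curve $\Delta$ has genus 0 and $\deg_k\omega_\Delta=-2$. Pulling back $\omega_\Delta$ and $H|_\Delta$ to $\Gamma$ gives
$$e\,[K:k]=-4,\qquad [K:k]=2\delta,\qquad\text{where }\delta:=\deg_kH|_\Delta .$$
Hence $\delta\in\{1,2\}$.

By (3.4.1), $M$ has no higher cohomology when $j\geq0$. This gives (P1), and (P3) follows by Serre duality. The same sequence gives
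$$(H\cdot H)=2\delta,\qquad h^0(H)=3\delta+1,\qquad h^1(H^{-1})=\delta-1 .$$

Regard $R=R(S,H)$ as a subring of $P:=R(\mathbb P^2_K,\mathcal O(1))$, and let $\ell$ be an equation of $\Gamma$. Then $\ell P\subset R$, and $R/\ell P=R(\Delta,H)$ is generated in degree 1 because $\Delta$ has genus 0. The space $R_1$ contains $\ell$ and has no base point on $\Gamma$, so it spans $P_1$ over $K$. Thus $\ell P_{j-1}=(K\ell)\cdot R_1^{j-1}$, and (P2) follows. If $\delta=1$, we are in case (i).

Let $\delta=2$. A basis $x,y,z$ of $H^0(H|_\Delta)$ embeds $\Delta$ as a conic. On $\Gamma$ these sections satisfy a $K$-linear relation, so $\Delta\otimes K$ contains a line. As $\Delta$ is regular with $H^0(\mathcal O_\Delta)=k$, it is geometrically irreducible. Hence it is geometrically a double line.

It follows that $\operatorname{char}k=2$ and that we may write $\Delta=\{x^2+\alpha y^2+\beta z^2=0\}$, with $\sqrt\alpha,\sqrt\beta\in K$. A regular curve which is nowhere smooth has no rational point, so $1,\sqrt\alpha,\sqrt\beta$ are linearly independent over $k$. Therefore $K=k(\sqrt\alpha,\sqrt\beta)$.

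Lift $x,y,z$ to $R_1$. The form $x+\sqrt\alpha\,y+\sqrt\beta\,z$ lies in $K\ell$, and after changing the lift of $x$ it equals $\ell$. Then $P=K[x,y,z]$ and $R=k[x,y,z]+\ell P$. ∎

**Proposition 3.5.** *Assume that $S$ is normal. Then (P1)–(P3) hold, and $(S,H)$ is of type (a), (b), (c) or (d). In type (d), $(H\cdot H)=4$, $h^0(H)=7$ and $h^1(H^{-1})=1$.*

*Proof.* If $S$ is geometrically normal, apply Lemma 3.1 (1). Either $H$ embeds $S$ as a quadric, or $S$ is a form of $\mathbb P^2$ on which $L$ or $H$ has degree 1, so that $S=\mathbb P^2_k$.

Otherwise $p=\operatorname{char}k>0$. There are finite purely inseparable extensions $k\subset k_1\subset k_2=k_1(\theta)$, with $[k_2:k_1]=p$, such that $S_1=S\otimes k_1$ is normal and $S_2=S\otimes k_2$ is not. Since $k_1$ is algebraically closed in the function field of $S_1$, the surface $S_2$ is integral. So it satisfies Assumption 3.0 over $k_2$, and we use the notation of Lemma 3.3 for it. Let $\partial=d/d\theta$ act on $\mathcal O_{S_2}=\mathcal O_{S_1}\otimes k_2$ and on its function field.

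**Claim 1.** $e<0$.

Suppose that $\partial\mathfrak c\subset\mathfrak c$. Then $\partial$ preserves $\nu_*\mathcal O_T=(\mathfrak c:\mathfrak c)$. Let $g=\sum_{i\le r}g_i\theta^i$ be a local section of this sheaf, where $r<p$ and the $g_i$ are rational functions on $S_1$. Then $\partial^rg=r!\,g_r$ is integral, so $g_r\in\mathcal O_{S_1}$. By induction on $r$ we get $g\in\mathcal O_{S_2}$. This contradicts the non-normality of $S_2$.

Hence $\partial$ induces a nonzero $\mathcal O_\Delta$-linear map $\mathfrak c/\mathfrak c^2\to\mathcal O_\Delta$. By duality for $\Gamma\to\Delta$,
$$0\ne\operatorname{Hom}(\nu_*\mathcal O_\Gamma(-1),\mathcal O_\Delta)=H^0\bigl(\Gamma,\omega_\Gamma\otimes\nu^*\omega_\Delta^{-1}(1)\bigr)=H^0\bigl(\mathbb P^1_K,\mathcal O(-1-e)\bigr).$$
This proves Claim 1.

So Proposition 3.4 applies to $S_2$, and (P1)–(P3) and the numerical invariants descend to $S$. In case (i), $S$ is a quadric. From now on assume case (ii). Then $p=2$, and $K/k$ is purely inseparable.

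**Claim 2.** We may take $k_1=k$.

Take $C\in|H|$ on $S$. Its pull-back to $\mathbb P^2_K$ is a reduced line, so $C$ is integral. Since $h^1(\mathcal O_S)=0$ and $h^1(H^{-1})=1$, the field $H^0(\mathcal O_C)\subset K$ has degree 2 over $k$. Write it as $k(\theta')$ with $\theta'^2=\tau\in k$.

Let $s$ be a local equation of $C$, and let $h\in\mathcal O_S$ be a local lift of $\theta'$. The class of $h^2-\tau$ in $(s)/(s^2)$ does not depend on the lift. These classes form a section of $H^{-1}|_C$, which must be zero. Hence $(h-\theta')/s$ is integral on $S\otimes k(\theta')$. It is not regular, since its coefficient of $\theta'$ is $1/s$. So $S\otimes k(\theta')$ is not normal, which proves Claim 2.

With this choice of $k_1$ and $k_2$ we are still in case (ii), since $(H\cdot H)=4$. Thus $[K:k]=8$. Put
$$R=R(S,H)\ \subset\ R'=R\otimes k_2\ \subset\ P=R(\mathbb P^2_K,\mathcal O(1)).$$
The derivation $\partial$ acts on $R'$, with kernel and image both equal to $R$.

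Over $k$, the space $R'_1$ has dimension 14. It contains $R_1$, of dimension 7, and $K\ell$, of dimension 8. So we may choose the equation $\ell$ of $\Gamma$ inside $R_1$. Then $\partial\ell=0$, and
$$D:K\to P_1,\qquad D(c)=\partial(c\ell)=\ell\,\partial c$$
is a $k$-derivation with values in $R_1$. Its kernel is $K\cap k(S)=k$. Comparing dimensions, we get $D(K)=R_1$.

Since $H$ is globally generated, $R_1$ spans $P_1$ over $K$. So the induced map $\Omega_{K/k}\to P_1$ is surjective. On the other hand,
$$\dim_K\Omega_{K/k}=\log_2[K:kK^2]\le3 .$$
Hence $K^2\subset k$ and $\Omega_{K/k}\simeq P_1$. By (P2), $R=k[dK]$. ∎

## §4. The classification in the case $\dim F=2$

**Assumption 4.0.** In this section the hypotheses of Theorem 0.5 hold.

**Lemma 4.1.** *$E:=F_{\rm red}$ is a prime divisor, $-E$ is ample, and $f$ induces an isomorphism $X-E\simeq Y-\{\mathfrak m\}$.*

*Proof.* Take $0\ne h\in\mathfrak m$ and write $\operatorname{div}_X(h)=D+D'$, where $D$ collects the components contained in $F$. We have $D\neq0$ because $\dim F=2$, and $D'\ne0$ because $\dim Y\geq2$. The support of $D+D'$ is connected, so $D'$ meets $D$. Hence $D'\cdot C>0$ for some curve $C\subset F$.

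Some component $E$ of $D$ then has $E\cdot C<0$, and $-E$ is ample by Definition 0.2. So every curve of $F$ lies in $E$. Moreover $f$ is finite over $Y-\{\mathfrak m\}$, hence an isomorphism there. ∎

Put $H=\mathcal O_E(-E)$. The divisor $E$ is Cartier, so it is Gorenstein, and $\omega_E^{-1}=L|_E\otimes H$. Thus $E$ satisfies Assumption 3.0 over the field $H^0(\mathcal O_E)$.

**Lemma 4.2.** *If $E$ is not normal, then its invariant $e$ is negative, and $X$ is not regular.*

*Proof.* We use a comparison map as in Mori [Mo2, §2]. Let $I\subset\mathcal O_X$ be the ideal of the regular curve $\Delta$ of Lemma 3.3. The pairing of $\mathcal Ext^2(\mathcal O_\Delta,\omega_X)=\omega_\Delta$ with $\mathcal Tor_2(\mathcal O_\Delta,\mathcal O_\Delta)$ gives the fundamental local homomorphism
$$\omega_\Delta\otimes\textstyle\bigwedge^2(I/I^2)\to\omega_X|_\Delta .$$
It is an isomorphism wherever $X$ is regular, in particular at the generic point of $\Delta$.

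The surjection $I/I^2\to\mathfrak c/\mathfrak c^2$ is between sheaves of rank 2, so its kernel is the torsion subsheaf. We obtain an injection
$$\omega_\Delta\otimes\det(\mathfrak c/\mathfrak c^2)\hookrightarrow\omega_X|_\Delta .$$
Taking degrees on $\Gamma$ gives $2e\le-1$, by Lemma 3.3. If $X$ were regular, equality would hold, which is impossible for an integer $e$. ∎

By Lemma 4.2 and Propositions 3.4 and 3.5, the pair $(E,H)$ is of one of the types (a)–(e) over $H^0(\mathcal O_E)$, and it satisfies (P1)–(P3). We pass from $E$ to $A$ as in Castelnuovo's contraction theorem (cf. [Mo1]).

**Proposition 4.3.** *We have $H^0(\mathcal O_E)=k$ and $\operatorname{gr}_{\mathfrak m}A=R(E,H)$. The morphism $f$ is the blow-up of $\mathfrak m$, and $F=E$. Moreover $H^2_{\mathfrak m}(A)\simeq H^1(E,H^{-1})$.*

*Proof.* Consider the sequences

(4.3.1) $0\to\mathcal O_X(-(j+1)E)\to\mathcal O_X(-jE)\to H^j\to0\qquad(j\in\mathbb Z)$.

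By Serre vanishing, (P1) and descending induction, $\mathcal O_X(-jE)$ has no higher cohomology for $j\geq0$. So the ideals $\mathfrak a_j=H^0(\mathcal O_X(-jE))$ satisfy $\mathfrak a_j/\mathfrak a_{j+1}=H^0(E,H^j)$. Since $\mathfrak a_1=\mathfrak m$, we get $H^0(\mathcal O_E)=k$.

By (P2), $\mathfrak a_j=\mathfrak m^j+\mathfrak a_N$ for all $N\geq j$. The $A$-algebra $\bigoplus\mathfrak a_j$ is finitely generated, so $\mathfrak a_N\subset\mathfrak m^j$ for $N\gg0$. Hence $\mathfrak a_j=\mathfrak m^j$. As $-E$ is ample, $X=\operatorname{Proj}\bigoplus\mathfrak m^j$ and $\mathfrak m\mathcal O_X=\mathcal O_X(-E)$.

Finally,
$$H^2_{\mathfrak m}(A)=H^1(X-E,\mathcal O_X)=\varinjlim H^1(\mathcal O_X(jE)).$$
By (4.3.1), $H^1(\mathcal O_X(E))\simeq H^1(E,H^{-1})$. All later transition maps are isomorphisms by (P3). ∎

**4.4. Conclusion.** The multiplicity of $A$ is $(H\cdot H)$, and its embedding dimension is $h^0(H)$. Since $A$ is normal of dimension 3, it is Cohen–Macaulay exactly when $H^2_{\mathfrak m}(A)=0$. So Lemma 4.2 and Propositions 3.4, 3.5 and 4.3 prove Theorem 0.5, apart from existence.

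In Corollary 0.6, the residue fields at closed points are perfect, which excludes (d) and (e). The corollary follows by localization from Theorems 0.4 and 0.5 and Remark 2.2.

## §5. Examples

**Construction 5.1.** Let $\Lambda$ be a Noetherian ring of characteristic 2, and let $\alpha_1,\alpha_2,\alpha_3\in\Lambda$. Put
$$\mathcal K=\Lambda[a_1,a_2,a_3]/(a_i^2-\alpha_i),\qquad d=\sum x_i\,\frac{\partial}{\partial a_i}\ \text{ on }\ \mathcal K[x_1,x_2,x_3],$$
and let $R=\ker d$ and $\mathcal V=\operatorname{Proj}R$.

In the basis of square-free monomials in the $a_i$, the operator $d$ is the Koszul differential of $x_1,x_2,x_3$. Hence $R$ commutes with base change in $\Lambda$, and it is generated as a $\Lambda$-algebra by $d\mathcal K$. The morphism $\mathcal V\to\mathbb P^2_\Lambda$ is finite and radicial, and the direct image of $\mathcal O_{\mathcal V}$ is
$$\mathcal E=\mathcal O\oplus\Omega^1(1)\oplus\mathcal O(-1).$$

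(5.1.1) *If $\mathcal K$ is regular, then so is $\mathcal V$.*

Indeed, on $\{x_i\neq0\}$ the derivation $d/x_i$ has square zero and sends $a_i$ to 1. So $\mathbb P^2_{\mathcal K}\to\mathcal V$ is finite and flat, with local basis $1,a_i$.

(5.1.2) *If $\Lambda$ is a field and $\mathcal V$ is integral, then $\omega_{\mathcal V}\simeq\mathcal O(-2)$.*

Indeed, $\mathcal E^\vee(-3)\simeq\mathcal E(-2)$. So $\omega_{\mathcal V}(2)$ has a nonzero section, and it has the same Hilbert polynomial as $\mathcal O_{\mathcal V}$.

**Example 5.2** (Type (d)). Let $K/k$ be as in Definition 0.3 (1). Take $\Lambda=k$ and $\mathcal K=K$. Identifying $x_i$ with $da_i$, we have $\mathcal V=V(K/k)$, which is regular by (5.1.1).

Let $X$ be the total space of $\mathcal O_{\mathcal V}(-1)$, and let $E$ be the zero section. Then $X$ is regular, and $\omega_X|_E=\mathcal O(-1)$ by (5.1.2). The surface $E$ has Picard number one, being a finite image of a plane. So $X\to\operatorname{Spec}R$, localized at the vertex, is of type (d).

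**Example 5.3** (Type (e)). Let $K=k(\sqrt\alpha,\sqrt\beta)$ be as in Definition 0.3 (2). Take $\Lambda=k[t]$ and $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,t)$. Then $\mathcal K=K[a_3]$ is a polynomial ring, so $\mathcal V$ is a regular threefold.

We first compute its fiber $\mathcal V_0$ at $t=0$. For $g,h\in K[x_1,x_2,x_3]$, we have $d(g+ha_3)=0$ if and only if $dg=x_3h$. So $a_3\mapsto0$ identifies the ring of $\mathcal V_0$ with
$$\{g: x_3\mid dg\}=k[w,x_1,x_2]+x_3K[x_1,x_2,x_3],\qquad w=x_3+\sqrt\alpha\,x_2+\sqrt\beta\,x_1 .$$
Thus $\mathcal V_0=W(\alpha,\beta)$, with $\ell=x_3$.

The total space of $\mathcal O_{\mathcal V}(-1)$ is a regular fourfold on which $t$ and the $x_i$ are functions. Let $X$ be the hypersurface $\{t=x_1\}$ in it. Then $X$ is finite and radicial over the blow-up $\operatorname{Bl}_0\mathbb A^3_k$. The preimage of the exceptional plane is $E=\mathcal V_0$, and $\mathcal O_E(-E)=\mathcal O(1)$.

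The flat double cover in (5.1.1) pulls $X$ back to
$$\{a_3^2=x_1\}\subset\mathbb A^1\times\operatorname{Bl}_0\mathbb A^3_K .$$
This is smooth over $K$ away from the line $\{x_1=0\}$ of the exceptional plane. So $X$ is regular outside $E\cap\{x_1=0\}$. It is also regular at the regular points of its Cartier divisor $E$, and these include $E\cap\{x_3\neq0\}$. Hence $X$ has at most one singular point, and it is normal.

Being radicial over a regular scheme, $X$ is $\mathbb Q$-factorial. By Dao [D], the punctured spectrum of a three-dimensional equicharacteristic local hypersurface has torsion-free Picard group. So $X$ is locally factorial.

As before, $\omega_X|_E=\mathcal O(-1)$ and $E$ has Picard number one. Therefore $X\to\operatorname{Spec}H^0(\mathcal O_X)$, localized at the image of $E$, is of type (e). This completes the proof of Theorem 0.5.
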